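\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ms}{\mathcal{M}_{\mathcal{S}}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smo}{\setminus\boldsymbol{0}}
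\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{sp}

\title{Exact artifact sets in incomplete data tomography\\ with applications to photoacoustic tomography and sonar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frikel and Quinto gave an upper bound for the singularities that filtered backprojection adds to a reconstruction from truncated spherical means. We determine the added singularities exactly, for every compactly supported distribution, in planar photoacoustic tomography and in sonar with a detector set that is a curvilinear polygon. A singularity generates artifacts if and only if its data persist within logarithmically many wavelengths of the edge of the detector set, and it then generates a whole circle, semicircle or hemisphere. Every jump across a smooth interface that is seen from the edge does so, with no curvature hypothesis. For Lipschitz detector sets we determine which spheres carry artifacts. The main tool is an exact form of H\"ormander's product theorem for domains with corners in any dimension.
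\end{abstract}

\section{Introduction}

The detectors used in photoacoustic and thermoacoustic tomography (PAT/TAT) and in sonar seldom surround the object $f$. If $\Mc$ is the forward operator and the data are measured on a set $A$, a common procedure is to set the missing data to zero, apply a filter $P$, and backproject:
\begin{equation}\label{eq:L}
\Lc f=\Mc^*P\chi_A\Mc f .
\end{equation}
The image may then have singularities that the object does not have. The elements of $\WF(\Lc f)\setminus\WF(f)$ are called \emph{added singularities} or \emph{artifacts}. Frikel and Quinto \cite{FQ15} proved that
\begin{equation}\label{eq:FQ}
\WF(\Lc f)\subset(\WF(f)\cap\Vc)\cup\Ac(f).
\end{equation}
Here $\Vc$ is the set of covectors seen by the detectors. The set $\Ac(f)$ is obtained by spreading each singularity that is seen from the edge of the detector set over a circle, a semicircle or a hemisphere. The inclusion says where artifacts can lie, but it does not say that any occur.

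Artifacts in limited angle X-ray tomography had been studied in \cite{Kat,FQ13}. Later, \eqref{eq:FQ} was extended to hyperplane transforms \cite{FQ16} and to arbitrary X-ray data sets \cite{BFJQ}. The article \cite{BFJQ} proves that certain artifacts do occur where the data are smooth. For the streaks generated by singularities of $f$, its conclusion is that they can occur. Nguyen \cite{Ng1,Ng2} and Barannyk, Frikel and Nguyen \cite{BFN} showed that the parts of such reconstruction operators that create artifacts are Fourier integral operators, and computed their orders. From these computations, and from \cite{Kat}, one can read off the artifact of a single conormal singularity that has nondegenerate contact with the curve of integration. They do not decide the matter for degenerate contact, for singularities whose contributions might cancel, or for general distributions. Nguyen also asks whether a singularity seen from the edge is itself reconstructed \cite[end of Section 2]{Ng2}. We know of no earlier necessary and sufficient condition for either question.

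In this article we replace \eqref{eq:FQ} by an equality. This cannot be done in terms of $\WF(f)$ alone (Example \ref{ex:three}). We therefore single out the singularities that are \emph{anchored} to a closed set, and we prove the following.
\begin{itemize}
\item The wavefront set of $\chi_Ag$ is given by an exact formula whenever $A$ is a domain with corners and $g$ satisfies H\"ormander's non-cancellation condition (Theorem \ref{thm:product}).
\item In PAT/TAT, and in sonar with a curvilinear polygon as detector set, the artifacts of an arbitrary $f$ are exactly the full circles, semicircles and hemispheres generated by anchored singularities (Theorems \ref{thm:PAT} and \ref{thm:sonar}).
\item Jumps are always anchored (Theorem \ref{thm:lagr}). Hence all the artifacts that \eqref{eq:FQ} predicts for a jump are present, whatever the order of contact and whatever $f$ does elsewhere.
\item For a class of detector sets that includes all Lipschitz domains, a sphere carries artifacts if and only if it carries an anchored singularity (Theorem \ref{thm:rough}).
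\end{itemize}

Our method transfers an idea from analytic microlocal analysis to the smooth setting. Kashiwara's watermelon theorem states that, over the boundary of a half space containing the support of a distribution, the analytic wavefront set is a union of lines in the normal direction \cite{Sj,DKSU}. This fails for the $C^\infty$ wavefront set. We show that it survives at a logarithmic scale, by a subharmonicity argument of the kind used in \cite{Sj,DKSU}. Describing wavefront sets by Gaussian wave packets is classical \cite{Fol}, and exponential weights of logarithmic strength are a known device in smooth semiclassical analysis \cite{Mar}. For rough boundaries we adapt the proof of Beurling's gap theorem \cite[Chapter VII]{Koo}. Theorem \ref{thm:lagr} is related to Soga's work on oscillatory integrals with degenerate critical points that fail to decay rapidly \cite{Soga}.

Section \ref{sect:micro} defines anchored wavefront sets. Section \ref{sect:strategy} states the general theorems, and Section \ref{sect:char} applies them to PAT/TAT and sonar. Section \ref{sect:examples} gives examples concerning sharpness, and Section \ref{sect:concl} lists what is left open. The proofs are in the appendix.

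\section{Microlocal Analysis and Anchored Wavefront Sets}\label{sect:micro}

We follow the notation of \cite{Hor}. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, $\hat u(\zeta)=\langle u,e^{-iz\cdot\zeta}\rangle$, and $\boldsymbol 0$ is the zero section. Sums of subsets of a cotangent bundle are taken fiber by fiber.

For $g\in\Ec'(\R^n)$, $\lambda\ge3$ and $L\ge1$, put
\begin{equation}\label{eq:T}
T_{\lambda,L}\,g(z,\zeta)=\Big\langle g(w),\ \exp\Big(-i\lambda\zeta\cdot(w-z)-\frac{\lambda^2|w-z|^2}{2L\log\lambda}\Big)\Big\rangle .
\end{equation}
Up to an error of any prescribed polynomial order in $1/\lambda$, this wave packet sees $g$ only within a distance $O(\lambda^{-1}\log\lambda)$ of $z$.

\begin{definition}[Anchored Wavefront Set]\label{def:W}
Let $Z\subset\R^n$ be closed. A point $(z_0,\zeta_0)\in Z\times\R^n$ is \emph{not anchored to $Z$} if it has a neighborhood $O$ with the following property: for every $N$ and all $L\ge L_0(N)$,
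\[
\sup\big\{|T_{\lambda,L}\,g(z,\zeta)| : (z,\zeta)\in O,\ z\in Z\big\}=O(\lambda^{-N})\qquad\text{as }\lambda\to\infty .
\]
The remaining points of $Z\times\R^n$ form the \emph{anchored wavefront set} $\Wc_Z(g)$. We allow $\zeta_0=0$.
\end{definition}

Clearly $\Wc_Z(g)$ is closed and increases with $Z$, and $\Wc_Z(g_1+g_2)\subset\Wc_Z(g_1)\cup\Wc_Z(g_2)$. Its fiber over $z_0$ depends only on the germs of $g$ and $Z$ at $z_0$.

\begin{proposition}\label{prop:basic}
The set $\Wc_Z(g)$ is conic, and it transforms under $C^\infty$ diffeomorphisms as a subset of the cotangent bundle. Moreover, $\Wc_{\R^n}(g)\smo=\WF(g)$.
\end{proposition}

Thus $\Wc_Z(g)$ is defined for any distribution on a manifold. Its nonzero covectors lie in $\WF(g)$, and over the interior of $Z$ they fill $\WF(g)$.

\begin{definition}
A covector $\rho$ is an \emph{elliptic Lagrangian singularity} of $g$ if $\rho\notin\WF(g-g_1)$ for some classical Lagrangian distribution $g_1$ whose principal symbol is nonzero at $\rho$.
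\end{definition}

\begin{example}\label{ex:jump}
Suppose that $f=f_0+f_1\chi_\Omega$ near $x\in\bd(\Omega)$, where $f_0$, $f_1$ and $\bd(\Omega)$ are smooth and $f_1(x)\ne0$. Then all nonzero conormals to $\bd(\Omega)$ at $x$ are elliptic Lagrangian singularities of $f$. So are all singularities of a point mass.
\end{example}

We use the following standard consequence of the calculus of Fourier integral operators (FIO).

\begin{theorem}[{\cite[Sections 25.2 and 25.3]{Hor}}]\label{thm:FIO}
Let $\Fc$ be a classical elliptic FIO whose canonical relation $C$ is locally a canonical graph. Let $u$ have compact support and let $\rho$ be a nonzero covector. If $C$ relates no point of $\WF(u)$ to $\rho$, then $\rho\notin\WF(\Fc u)$. If it relates exactly one, then $\rho\in\WF(\Fc u)$. If that one point is an elliptic Lagrangian singularity of $u$, then $\rho$ is an elliptic Lagrangian singularity of $\Fc u$.
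\end{theorem}

\section{General Strategy}\label{sect:strategy}

Theorem \ref{thm:FIO} describes the factors $\Mc$ and $\Mc^*$ in \eqref{eq:L}, so the problem is to describe multiplication by $\chi_A$. Let $A$ be a closed subset of a manifold $\Xi$, and let $g\in\Dc'(\Xi)$ satisfy the \emph{non-cancellation condition}
\begin{equation}\label{eq:nc}
(z,\zeta)\in\WF(g)\quad\Longrightarrow\quad(z,-\zeta)\notin\WF(\chi_A).
\end{equation}
H\"ormander's theorem \cite[Theorem 8.2.10]{Hor} defines $\chi_Ag$ and places its wavefront set inside $(\WF(g)\cup\boldsymbol0)+(\WF(\chi_A)\cup\boldsymbol0)$. This is the basis of \cite{FQ15}. Our key theorem refines it for every $A$ and makes it exact for domains with corners.

\begin{theorem}[Wavefront Set of a Truncation]\label{thm:product}
Assume \eqref{eq:nc}.
\begin{enumerate}[(a)]
\item For every closed set $A$,
\[
\WF(\chi_Ag)\subset\Wc_A(g)\cup\big(\Wc_{\bd(A)}(g)+\WF(\chi_A)\big).
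\]
\item Suppose that $A=\{z_1\ge0,\dots,z_k\ge0\}$ in a coordinate patch. For $I\subset\{1,\dots,k\}$, let $F_I=\{z\in A: z_i=0\text{ for }i\in I\}$ and $N^*F_I=F_I\times\R^I$, where $\R^I$ is the span of the $\mathrm dz_i$ with $i\in I$. In particular, $F_\emptyset=A$. Then, over the patch,
\begin{equation}\label{eq:product}
\WF(\chi_Ag)=\bigcup_I\big(\Wc_{F_I}(g)+N^*F_I\big)\smo .
\end{equation}
\end{enumerate}
\end{theorem}

The next two theorems are the means of evaluating the right side of \eqref{eq:product}. In the first, $z=(y,r)\in\R^{n-1}\times\R$ consists of a detector position and a time, and $\zeta=(\eta,\alpha)$ is the dual variable. Its hypothesis implies that $g(y,\cdot)$ is a distribution that depends smoothly on $y$.

\begin{theorem}[Boundary Layer Test]\label{thm:layer}
Let $g\in\Dc'(\R^n)$ with $\WF(g)\subset\{|\eta|<|\alpha|\}$. Let $Y\subset\R^{n-1}$ be closed, and let $y_0\in Y$, $r_0\in\R$ and $\sigma\in\{\pm1\}$. The following are equivalent.
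\begin{enumerate}[(i)]
\item $\Wc_{Y\times\R}(g)$ contains no covector over $(y_0,r_0)$ with $\sigma\alpha>0$.
\item There is a $\psi\in\Dc(\R)$, equal to one near $r_0$, such that
\begin{equation}\label{eq:layer}
\int g(y,r)\psi(r)e^{-i\sigma\lambda r}\d r=O(\lambda^{-\infty})\quad\text{as }\lambda\to\infty,
\end{equation}
uniformly for all $y$ in a fixed neighborhood of $y_0$ that satisfy $\dist(y,Y)\le\lambda^{-1}\log\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lagrangian Singularities are Anchored]\label{thm:lagr}
Let $\dim\Xi\le3$ and let $(z_0,\zeta_0)$ be an elliptic Lagrangian singularity of $g$. Then $(z_0,\zeta_0)\in\Wc_Z(g)$ for every closed set $Z$ that contains $z_0$.
\end{theorem}

No assumption is made on the projection of the Lagrangian manifold, so $z_0$ may be an arbitrarily degenerate caustic point.

These theorems turn the paradigm of \cite{FQ15} into the following procedure.
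\begin{enumerate}[(a)]
\item Compute the canonical relation of $\Mc$ and check \eqref{eq:nc} for $g=\Mc f$.
\item Find the singularities of $g$ that are anchored to each face of $A$.
\item Add the conormal space of that face. By \eqref{eq:product}, this gives $\WF(\chi_Ag)$.
\item Return to the object space by Theorem \ref{thm:FIO}.
\end{enumerate}

\section{Exact Characterization of Artifacts in PAT/TAT and Sonar}\label{sect:char}

In this section $P$ is a properly supported pseudodifferential operator on the data space that is elliptic on $\{|\eta|<|\alpha|\}$. This includes the identity and all powers of $\partial_r$. The transforms may carry smooth nowhere zero weights, since the proofs use only their ellipticity and their canonical relations.

\subsection{Photo- and thermoacoustic tomography (circular Radon transform)}

Let $D$ be the open unit disk and $\theta(\phi)=(\cos\phi,\sin\phi)$. Let $C(\phi,r)$ be the circle with center $\theta(\phi)$ and radius $r$, and let $\n(\phi,x)=(x-\theta(\phi))/|x-\theta(\phi)|$. For $f\in\Ec'(D)$, let $\Mc f(\phi,r)$ be the mean of $f$ over $C(\phi,r)$. The data set is $A=[a,b]\times(0,\infty)$ with $0<b-a<2\pi$, and $\Lc$ is given by \eqref{eq:L}. For $\sigma=\pm1$, put
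\[
N(\phi,r,\sigma)=\{(x,\alpha\n(\phi,x)) : x\in C(\phi,r)\cap D,\ \sigma\alpha>0\}.
\]
The set $\Ac_{\{a,b\}}(f)$ of possible artifacts in \cite{FQ15} is the union of those $N(\phi,r,\sigma)$, with $\phi\in\{a,b\}$, that meet $\WF(f)$.

Call $(\phi_0,r_0,\sigma)\in\{a,b\}\times(0,2)\times\{\pm1\}$ \emph{active} if, for every $\psi\in\Dc((0,\infty))$ equal to one near $r_0$, the function
\[
\lambda\longmapsto\sup_{|\phi-\phi_0|\le\lambda^{-1}\log\lambda}\ \Big|\int\Mc f(\phi,r)\psi(r)e^{-i\sigma\lambda r}\d r\Big|
\]
fails to decay rapidly as $\lambda\to\infty$. Let $\At_{\{a,b\}}(f)$ be the union of the sets $N(\phi_0,r_0,\sigma)$ over all active triples.

\begin{theorem}[Added Singularities for the Circular Transform]\label{thm:PAT}
For every $f\in\Ec'(D)$,
\begin{equation}\label{eq:PAT}
\WF(\Lc f)\setminus\WF(f)=\At_{\{a,b\}}(f)\setminus\WF(f).
\end{equation}
If $\phi_0\in\{a,b\}$ and $N(\phi_0,r_0,\sigma)$ contains an elliptic Lagrangian singularity of $f$, then $(\phi_0,r_0,\sigma)$ is active.
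\end{theorem}

\begin{remark}
Outside $\WF(f)$, an artifact circle is therefore never generated in part. A single jump tangent to $C(a,r)$ or $C(b,r)$ produces the whole circle, and no other singularities of $f$ can cancel it. If all singularities of $f$ are as in Example \ref{ex:jump}, then $\At_{\{a,b\}}(f)=\Ac_{\{a,b\}}(f)$.
\end{remark}

\subsection{Sonar (spherical means with centers on a plane)}

Let $X=\{x\in\R^3:x_3>0\}$ and write $x'=(x_1,x_2)$. Let $S(y,r)$ be the sphere with center $(y,0)$ and radius $r$, and let $\n(y,x)=(x-(y,0))/|x-(y,0)|$. For $f\in\Ec'(X)$, let $\Ms f(y,r)$ be the mean of $f$ over $S(y,r)$. The detectors fill a compact set $K\subset\R^2$. We put $A=K\times(0,\infty)$ and $\Lc=\Ms^*P\chi_A\Ms$.

Every covector over $X$ with $\xi_3\neq0$ has a unique representation $\rho=(\tilde x,\alpha\n(y,\tilde x))$. We write $y=y(\rho)$ and $r=|\tilde x-(y,0)|$. The operator $\Ms$ is an elliptic FIO whose canonical relation is the graph of
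\[
\cc(\rho)=\big(y,r;\ \alpha\n'(y,\tilde x),\ \alpha\big),
\]
and $\cc$ is a diffeomorphism from $\{\xi_3\ne0\}$ onto $\{|\eta|<|\alpha|\}$; see \cite[Appendix]{FQ15}. For a linear subspace $\Pi\subset\R^2$, let
\[
\Lambda(\rho,\Pi)=\{(x,\alpha\n(y,x)) : x\in S(y,r)\cap X,\ x'-\tilde x'\in\Pi\}.
\]
This set lies over a vertical semicircle if $\Pi$ is a line, and over the whole hemisphere if $\Pi=\R^2$. For closed $Y\subset\R^2$, put
\[
\Vc_Y=\{\rho: y(\rho)\in Y\},\qquad
\WF^Y(f)=\cc^{-1}\big(\Wc_{Y\times(0,\infty)}(\Ms f)\big)\subset\WF(f)\cap\Vc_Y .
\]
We call the elements of $\WF^Y(f)$ the singularities of $f$ anchored to $Y$. In this notation, the bound of \cite{FQ15} is $\WF(\Lc f)\subset(\WF(f)\cap\Vc_K)\cup\Ac_K(f)$, where
\begin{equation}\label{eq:AK}
\Ac_K(f)=\bigcup\big\{\Lambda(\rho,\R\eta) : \rho\in\WF(f)\cap\Vc_{\bd(K)},\ (y(\rho),\eta)\in\WF(\chi_K)\big\}.
\end{equation}

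A \emph{curvilinear polygon} is a compact region bounded by finitely many disjoint simple closed curves. Each curve consists of finitely many closed $C^\infty$ arcs, the \emph{edges}, which meet at \emph{vertices} with interior angles different from $0$, $\pi$ and $2\pi$. A smooth closed curve counts as one edge. Let $N_yE$ be the normal line of the edge $E$ at $y$, and define
\[
\At_K(f)=\bigcup_{\text{edges }E}\ \bigcup_{\rho\in\WF^E(f)}\Lambda(\rho,N_{y(\rho)}E)\ \ \cup\ \bigcup_{\text{vertices }y}\ \bigcup_{\rho\in\WF^{\{y\}}(f)}\Lambda(\rho,\R^2).
\]

\begin{theorem}[Visible and Added Singularities for the Spherical Transform]\label{thm:sonar}
Let $K$ be a curvilinear polygon and $f\in\Ec'(X)$. Then
\begin{equation}\label{eq:sonar1}
\WF(\Lc f)\setminus\WF(f)=\At_K(f)\setminus\WF(f).
\end{equation}
If all interior angles are less than $\pi$, in particular if $\bd(K)$ is smooth, then
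\begin{equation}\label{eq:sonar2}
\WF(\Lc f)=\WF^K(f)\cup\At_K(f).
\end{equation}
If all singularities of $f$ in $\Vc_{\bd(K)}$ are elliptic Lagrangian, then $\WF^K(f)=\WF(f)\cap\Vc_K$ and $\At_K(f)=\Ac_K(f)$.
\end{theorem}

\begin{remark}
For objects with jumps across disjoint smooth interfaces, \eqref{eq:sonar2} says that the inclusion of \cite{FQ15} is an equality. Frikel and Quinto recommend detector sets without corners because their upper bound is then smaller. The theorem supplies the matching lower bound: a jump seen from a corner does spread over the entire hemisphere.

Formula \eqref{eq:sonar2} also answers the qualitative part of the question in \cite{Ng2} for hard truncation. A singularity seen from $\bd(K)$ is reconstructed if and only if it is anchored to $K$ or lies in $\At_K(f)$. A jump is always reconstructed.
\end{remark}

We now allow rough boundaries. The set $K$ satisfies the two-sided \emph{corkscrew condition} if there are $c_0,s_0\in(0,1)$ such that, for all $y\in\bd(K)$ and $0<s<s_0$, each of $B(y,s)\cap K$ and $B(y,s)\setminus K$ contains a disk of radius $c_0s$. The closure of a bounded Lipschitz domain has this property.

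\begin{theorem}[Rough Detector Sets]\label{thm:rough}
Let $K\subset\R^2$ be compact and $f\in\Ec'(X)$.
\begin{enumerate}[(a)]
\item The bound of \cite{FQ15} remains true when $\WF(f)\cap\Vc_K$ is replaced by $\WF^K(f)$ and $\rho$ in \eqref{eq:AK} is restricted to $\WF^{\bd(K)}(f)$.
\item If $\rho\in\WF^{\bd(K)}(f)$ and $K$ is a $C^1$ domain near $y(\rho)$, with normal $\eta$ at that point, then $\Lambda(\rho,\R\eta)\subset\WF(\Lc f)$.
\item Assume the corkscrew condition and let $\rho\in\Vc_{\bd(K)}$. Then $\Lambda(\rho,\R^2)$ contains an added singularity if and only if it meets $\WF^{\bd(K)}(f)$. Moreover, if $\rho\in\WF^{\bd(K)}(f)$, then the connected component of $\rho$ in $\Lambda(\rho,\R^2)\cap(\WF(\Lc f)\cup\WF(f))$ comes arbitrarily close to the plane $x_3=0$.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sect:examples}

The examples concern sonar, and we construct them in the data space. If $g$ has compact support and $\WF(g)\subset\{|\eta|<|\alpha|\}$, a microlocal parametrix gives an $f\in\Ec'(X)$ with $\WF(f)=\cc^{-1}(\WF(g))$ and $\Ms f-g\in C^\infty$. Then $\WF(\Lc f)=\cc^{-1}(\WF(\chi_Ag))$. To check anchoring we use the blow-ups of the appendix (Lemmas \ref{lem:rules} and \ref{lem:blowup}).

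\begin{example}[$\WF(f)$ does not determine $\WF(\Lc f)$]\label{ex:three}
Let $\bd(K)$ be smooth, let $\rho\in\Vc_{\bd(K)}$, and write $\cc(\rho)=(z_0,\zeta_0)$. Let $\e$ be the outer unit normal of $A$ at $z_0$. Let $\psi\ge0$ be smooth, supported in the unit ball and equal to one near $0$. With $\lambda_k=e^{4k}$ and $k_0$ large, put
\[
g_s(z)=\sum_{k\ge k_0}e^{i\lambda_k\zeta_0\cdot z}\,\psi\big(\lambda_k^{1/2}(z-z_0)-2s\e\big),\qquad s\in\{-1,0,1\}.
\]
The sum converges in $L^2$ and is locally finite away from $z_0$. The Fourier transform of its $k$th term has modulus $\lambda_k^{-3/2}|\hat\psi(\lambda_k^{-1/2}(\zeta-\lambda_k\zeta_0))|$. Hence the corresponding objects $f_s$ all have wavefront set $\R_+\rho$.

We have $\chi_Ag_1=0$ and $\chi_Ag_{-1}=g_{-1}$. In the blow-up of $g_0$ at $z_0$ with scale $\lambda_k$, the $k$th term is a plane wave of frequency $\zeta_0$ on log-balls, and the sum of the others has negligible Fourier transform near $\zeta_0$. So $\rho$ is anchored to $\bd(K)$ for $f_0$. Therefore
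\[
\WF(\Lc f_1)=\emptyset,\qquad\WF(\Lc f_{-1})=\R_+\rho,\qquad\WF(\Lc f_0)=\R_+\Lambda(\rho,N_{y(\rho)}\bd(K)).
\]
By \eqref{eq:sonar2}, there is no fourth possibility.
\end{example}

\begin{example}[A corner need not produce a hemisphere]
Let $K$ be a square and $y(\rho)$ a vertex. Take $g_1$ as above, but with $\e$ pointing along one edge. Blowing up at the centers of the terms shows that $\rho$ is anchored to that edge. In a blow-up of scale $\lambda$ centered over the other edge, the terms with $\lambda_k\le\lambda^{3/2}$ vanish on log-balls, and the sum of the rest has negligible Fourier transform on bounded sets. So $\rho$ is anchored neither to the other edge nor to the vertex, and the artifact is a single semicircle.
\end{example}

\begin{example}[The logarithm is needed]
Let $K=\{y_1\ge0\}$ near $y=0$, and let $z_0=(0,0,r_0)$ and $\zeta_0=(0,0,1)$. Multiply the $k$th term of $g_0$ by $\sin^k(\lambda_ky_1/(2k))$ and call the sum $g$. The new factor has frequencies of modulus at most $\lambda_k/2$, so $\WF(g)\subset\{z_0\}\times\{|\eta|\le\alpha/2\}$. At $\lambda=\lambda_k$ and $y=(\pi k/\lambda_k,0)$, the integral in \eqref{eq:layer} with $\sigma=1$ has size $\lambda_k^{-1/2}$. Since $\pi k<\log\lambda_k$, Theorems \ref{thm:layer} and \ref{thm:product} show that artifacts occur.

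If instead $|y_1|=o(\lambda^{-1}\log\lambda)$, the new factor is $o(1)^k=O(\lambda^{-\infty})$ when $\lambda_k$ is comparable to $\lambda$, and the other terms contribute $O(\lambda^{-\infty})$. So the layer in Theorem \ref{thm:layer} cannot be replaced by one of width $o(\lambda^{-1}\log\lambda)$. Also, each trace $\partial_{y_1}^mg|_{y_1=0}$ is a finite sum of smooth functions. Artifacts can thus occur even when the data and all their normal derivatives are smooth on the edge.
\end{example}

\begin{example}[The corkscrew condition cannot be omitted]
Let $K$ be the closure of $\{0<y_1\le1,\ |y_2|\le e^{-1/y_1}\}$ and let $z_0=(0,0,r_0)$. Let $q$ be a classical symbol of order $-4$ that is elliptic at $(0,0,1)$ and supported in a narrow cone around this direction. Let $g$ be $\check q(z-z_0)$ times a cutoff at $z_0$. By Theorem \ref{thm:lagr}, $f$ has a singularity anchored to the tip of the cusp. But $|\partial_r^mg|\le C_m|z-z_0|^{-m}$, so $\partial_r^m(\chi_Ag)\in L^1$ for every $m$. Hence $\WF(\chi_Ag)\subset\{\alpha=0\}$, and $\Lc f$ is smooth.
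\end{example}

\section{Concluding Remarks}\label{sect:concl}

We have determined the added singularities of an arbitrary object in planar PAT/TAT, and in sonar with a curvilinear polygon as detector set. They are governed by the data in a layer of width $\lambda^{-1}\log\lambda$ around the edge. Theorem \ref{thm:product} is not tied to these transforms. It applies in any dimension to any limited data problem that satisfies \eqref{eq:nc}, such as limited angle X-ray tomography.

Some questions are not settled here. For Lipschitz detector sets we identify the spheres that carry artifacts, but not the exact subset of each sphere. Formulas \eqref{eq:PAT} and \eqref{eq:sonar1} make no claim about covectors in $\WF(f)$. In PAT/TAT such a covector may be seen by two detectors, and we have not studied cancellation between the two contributions. Our proof of Theorem \ref{thm:lagr} uses $\dim\Xi\le3$. Finally, our results concern the presence of singularities and not their Sobolev strength.

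\appendix

\section{Proofs of the Theorems}

\subsection{The spectrum of a sequence}

Fix a free ultrafilter on $\mathbb N$. Limits of sequences are taken along it, and a statement about the index $j$ is said to hold if it holds on a set of the ultrafilter. In this way every real sequence has a limit in $[-\infty,\infty]$. We usually omit $j$.

Fix a \emph{scale} $\lambda=\lambda_j\to\infty$ and put $\ell=\log\lambda$. The \emph{order} of a numerical sequence $a$ is
\[
\ord a=\lim\ell^{-1}\log|a|,
\]
and $a$ is \emph{negligible} if $\ord a=-\infty$. Powers of $\ell$ have order zero. To bound the order of a supremum over a set, it suffices to bound the order along each sequence of points of that set. A \emph{log-ball} is a set $\{t\in\R^n:|t|\le R\ell\}$ with $R$ fixed, and ``on log-balls'' means ``on each log-ball''. Put
\[
\gamma_L(t)=\exp\big(-|t|^2/(2L\ell)\big).
\]
Let $M$ be a positive integer. A sequence $v$ of tempered distributions is \emph{$M$-moderate} if $\ord\norm{\gamma_Lv}_{H^{-M}}\le M$ for all $L\ge1$. We write $V_L$ for the entire function $\widehat{\gamma_Lv}$, and use other capital letters in the same way. The \emph{spectrum} $\spec(v)\subset\R^n$ is the closed set defined by
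\[
\zeta\notin\spec(v)\iff\lim_{L\to\infty}\ \ord\sup_O|V_L|=-\infty\quad\text{for some real neighborhood $O$ of $\zeta$.}
\]
For a symmetric matrix $Q$, write $Q[x]=x\cdot Qx$. We use the convention $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:PW}
Let $v$ be $M$-moderate. Let the real symmetric matrices $Q_j$ have a positive definite limit $Q$, let $\zeta_j\in\mathbb C^n$ have a finite limit $\zeta$, and let $p_j$ be polynomials of bounded degree with bounded coefficients. Put $\varphi(t)=p_j(t)\exp(-i\zeta_j\cdot t-Q_j^{-1}[t]/(2\ell))$. Then
\[
\ord\langle v,\varphi\rangle\le M+\tfrac12Q[\Im\zeta]-\tfrac12\inf_{\eta\in\spec(v)}Q[\Re\zeta-\eta].
\]
In particular, for compact $E\subset\R^n$,
\begin{equation}\label{eq:PW}
\ord\sup_E|V_L|\le M-\tfrac L2\dist(E,\spec(v))^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be a real number smaller than the infimum. The set $E=\{\eta:Q[\Re\zeta-\eta]\le m\}$ is compact and disjoint from $\spec(v)$. By a finite covering, $\ord\sup_E|V_L|\to-\infty$ as $L\to\infty$.

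For large $L$, the function $\varphi/\gamma_L$ has the same form as $\varphi$, with $Q_j$ replaced by $Q_{j,L}=(Q_j^{-1}-L^{-1})^{-1}\ge Q_j$. Hence, for some fixed $k$,
\[
|\widehat{\varphi/\gamma_L}(-\eta)|\le C\ell^k(1+|\eta|)^k\,\lambda^{\frac12Q_{j,L}[\Im\zeta_j]-\frac12Q_{j,L}[\Re\zeta_j-\eta]}.
\]
We have $\langle v,\varphi\rangle=(2\pi)^{-n}\int V_L(\eta)\widehat{\varphi/\gamma_L}(-\eta)\d\eta$. On $E$ we use the supremum of $|V_L|$. Off $E$ we use the Cauchy--Schwarz inequality and moderateness. With $Q_L=\lim_jQ_{j,L}$, this gives
\[
\ord\langle v,\varphi\rangle\le\tfrac12Q_L[\Im\zeta]+\max\big\{\ord\sup_E|V_L|,\ M-m/2\big\}.
\]
Let $L\to\infty$, and then let $m$ increase to the infimum. The choice $Q_j=L\cdot\mathrm{Id}$ gives \eqref{eq:PW}.
\end{proof}

We call $v$ \emph{band-limited} if $\ord\norm v_{L^2}<\infty$ and $\hat v$ is supported in a fixed ball.

\begin{lemma}\label{lem:rules}
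Let $v$ and $w$ be moderate.
\begin{enumerate}[(a)]
\item $\spec(v\pm w)\subset\spec(v)\cup\spec(w)$.
\item If $\ord\norm v_{H^{-M}}<\infty$ and $\norm{\hat v}_{L^1(O)}$ is negligible for an open set $O$, then $\spec(v)\cap O=\emptyset$.
\item If $\sup|v|$ is negligible on log-balls, then $\spec(v)=\emptyset$.
\item If $s=s_j\in\R^n$ and $|s|=O(\ell)$, then $v(\cdot+s)$ is moderate and has the same spectrum as $v$.
\item If $u$ is a sequence of measurable functions with $|u|\le1$ and $v$ is band-limited, then $\spec(v)$ is compact and $\spec(uv)\subset\spec(u)+\spec(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Part (b) follows from
\begin{equation}\label{eq:conv}
V_L(\zeta)=\Big(\frac{L\ell}{2\pi}\Big)^{n/2}\int\hat v(\eta)\lambda^{-L|\zeta-\eta|^2/2}\d\eta .
\end{equation}

For (c), let $\psi\in\Dc(\R^n)$ equal one on the unit ball, and let $\psi_R(t)=\psi(t/(R\ell))$. Write $\gamma_Lv=\psi_R\gamma_Lv+(1-\psi_R)\gamma_{2L}\cdot\gamma_{2L}v$. On bounded sets, the Fourier transform of the first term is negligible and that of the second has order at most $M-R^2/(4L)$. Let $R\to\infty$.

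For (d), the function $\gamma_L(t-s)/\gamma_{2L}(t)$ and its derivatives have suprema of order at most $\lim|s/\ell|^2$. So the translate is moderate. Its transform at a real point $\zeta$ has modulus at most $|V_L(\zeta+is/(L\ell))|$. By Lemma \ref{lem:PW}, this has order at most $M+\lim|s/\ell|^2/(2L)-\frac L2\dist(\zeta,\spec(v))^2$. This gives one inclusion, and the other follows by symmetry.

For (e), compactness follows from (b). We have $\widehat{\gamma_Luv}=(2\pi)^{-n}U_{2L}*V_{2L}$, where $\ord\sup|U_{2L}|\le0$ and $\norm{V_{2L}}_{L^1}\le\norm{\hat v}_{L^1}$. Let $\zeta\notin\spec(u)+\spec(v)$. Choose compact neighborhoods $O$ of $\zeta$ and $E$ of $\spec(v)$ such that $O-E$ is disjoint from $\spec(u)$. Then $\ord\sup_{O-E}|U_{2L}|\to-\infty$. Also $\ord\norm{V_{2L}}_{L^1(\R^n\setminus E)}\to-\infty$, by \eqref{eq:PW} inside a large ball and by \eqref{eq:conv} outside it. Hence $\zeta\notin\spec(uv)$.
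\end{proof}

The next lemma is our version of the watermelon theorem.

\begin{lemma}\label{lem:melon}
Let $\e$ be a unit vector. Suppose that $\ord\norm v_{L^2}\le M$ and that $v$ is supported in $\{t\cdot\e\ge s\}$, where $s=O(\ell)$. Then $\spec(v)+\R\e=\spec(v)$.
\end{lemma}

\begin{proof}
By a rotation and Lemma \ref{lem:rules}(d), assume that $\e$ is the first basis vector and $s=0$. Let $\zeta=(\zeta_1,\zeta'')\notin\spec(v)$. Choose an interval $J$ around $\zeta_1$ and an open ball $B$ of radius $4\eps$ around $\zeta''$ such that $\ord\sup_{J\times B}|V_L|\to-\infty$.

For $\eta''\in B$, the function $\tau\mapsto V_L(\tau,\eta'')$ is entire. In the half plane $\Im\tau\le0$ it is bounded by $\norm{\gamma_L}_{L^2}\norm v_{L^2}$, which has order at most $M$ for every $L$. The harmonic measure of $J$ is bounded below on compact subsets of the open lower half plane. So the two-constants theorem gives, for each $R$,
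\[
\ord\sup\{|V_L(\tau-i\eps,\eta'')| : \tau\in[-R,R],\ \eta''\in B\}\longrightarrow-\infty\qquad(L\to\infty).
\]
Let $w=e^{-\eps t_1}v$. It is $M$-moderate, and $W_L(\eta)=V_L(\eta-i\eps\e)$. We have just shown that $\spec(w)$ is disjoint from $\R\times B$.

Now apply Lemma \ref{lem:PW} to $w$. For bounded real $\eta$ with $|\eta''-\zeta''|\le\eps$,
\[
\ord V_L(\eta)=\ord W_L(\eta+i\eps\e)\le M+\tfrac L2\eps^2-\tfrac L2(3\eps)^2=M-4L\eps^2 .
\]
Hence the whole line $\zeta+\R\e$ is disjoint from $\spec(v)$.
\end{proof}

\begin{lemma}\label{lem:corner}
\begin{enumerate}[(a)]
\item Let $w=w_++w_-$, where $w_\pm$ are moderate and their spectra are unions of lines parallel to $\e$. If $\spec(w)$ contains no such line, then $\spec(w)+\R\e\subset\spec(w_+)$.
\item Let $v$ be band-limited and let $H_I$ be the characteristic function of $\{t_i\ge0\text{ for }i\in I\}$. Then $\spec(H_Iv)=\spec(v)+\R^I$.
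\end{enumerate}
\end{lemma}

\begin{proof}
(a) A line parallel to $\e$ that is not contained in $\spec(w_+)$ is disjoint from it. On this line, $\spec(w)$ and $\spec(w_-)$ coincide. Their common intersection with the line is either empty or the whole line, and the second case is excluded.

(b) The function $H_I$ does not depend on $t_i$ for $i\notin I$, so $\widehat{\gamma_LH_I}$ contains the factor $\lambda^{-L\zeta_i^2/2}$ for these $i$. Thus $\spec(H_I)\subset\R^I$, and Lemma \ref{lem:rules}(e) gives the inclusion $\subset$.

For the converse we use induction on $|I|$. Let $i\in I$, $I'=I\setminus\{i\}$ and $w=H_{I'}v$. Since $\spec(v)$ is compact, $\spec(w)=\spec(v)+\R^{I'}$ contains no line parallel to the $i$th axis. By Lemma \ref{lem:melon}, part (a) applies to $w_+=H_Iv$ and $w_-=w-w_+$.
\end{proof}

\subsection{Blow-ups and the proof of Proposition \ref{prop:basic}}

Let $g\in\Ec'(\R^n)$. A \emph{blow-up of $g$ at $z_0$} is a sequence
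\[
g^\sharp(t)=g(z_j+t/\lambda),
\]
where $\lambda$ is any scale and the \emph{centers} $z_j$ have limit $z_0$. We have $|\widehat{g^\sharp}(\eta)|=\lambda^n|\hat g(\lambda\eta)|$. Hence $\ord\norm{g^\sharp}_{H^{-M}}\le M$ for an $M$ that depends only on $g$, and all blow-ups of $g$ are $M$-moderate. Also
\begin{equation}\label{eq:TV}
\widehat{\gamma_Lg^\sharp}(\zeta)=\lambda^nT_{\lambda,L}\,g(z_j,\zeta).
\end{equation}
By Lemma \ref{lem:rules}(c), $\spec(g^\sharp)$ depends only on the germ of $g$ at $z_0$.

\begin{lemma}\label{lem:blowup}
The set $\Wc_Z(g)$ is the closure of the union of the sets $\{z_0\}\times\spec(g^\sharp)$, taken over all $z_0$ and all blow-ups at $z_0$ with centers in $Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:TV}, the union is contained in the closed set $\Wc_Z(g)$. Conversely, suppose it contains no $(z,\zeta)$ with $|z-z_0|\le2\delta$ and $|\zeta-\zeta_0|\le2\delta$. We claim that, for each $L$,
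\[
T_{\lambda,L}\,g(z,\zeta)=O(\lambda^{M-L\delta^2/2})
\]
uniformly for $z\in Z$ with $|z-z_0|\le\delta$ and for $|\zeta-\zeta_0|\le\delta$. Indeed, a sequence $(\lambda_j,z_j,\zeta_j)$ violating this bound would define a blow-up that contradicts \eqref{eq:PW} and \eqref{eq:TV}. So $(z_0,\zeta_0)\notin\Wc_Z(g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
Replacing $\lambda$ by $s\lambda$, with $s>0$ fixed, replaces $g^\sharp(t)$ by $g^\sharp(t/s)$, and $\log(s\lambda)/\ell\to1$. By Lemma \ref{lem:PW}, applied in both directions, the spectrum is multiplied by $1/s$. So $\Wc_Z(g)$ is conic.

Let $\kappa$ be a diffeomorphism, let $g$ be supported close to $z_0$, and let $\tilde g=g\circ\kappa^{-1}$. Blow up $g$ with centers $z_j$ and $\tilde g$ with centers $\kappa(z_j)$. Put $s(t)=\lambda(\kappa(z_j+t/\lambda)-\kappa(z_j))$ and $B=\kappa'(z_j)$. Then
\[
\widehat{\gamma_L\tilde g^\sharp}(\zeta)=\big\langle g^\sharp,\ |\det\kappa'(z_j+t/\lambda)|\,e^{-i\zeta\cdot s(t)}\gamma_L(s(t))\big\rangle .
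\]
Let $\zeta$ be bounded. The region $|t|\ge\ell^2$ contributes negligibly, because of the Gaussian factor. On $|t|\le2\ell^2$ we have $s(t)=Bt+O(\ell^4/\lambda)$. By Taylor's formula, for each $N$ the test function equals $p(t)e^{-i\zeta\cdot Bt}\gamma_L(Bt)$ up to an error whose $H^M$ norm has order at most $-N$. Here $p$ is a polynomial of bounded degree with bounded coefficients. Apply Lemma \ref{lem:PW} and let $N\to\infty$. The result is
\[
\ord\widehat{\gamma_L\tilde g^\sharp}(\zeta)\le M-\tfrac L2\dist\big(\lim\zeta,\ \kappa'(z_0)^{-T}\spec(g^\sharp)\big)^2 .
\]
Thus $\spec(\tilde g^\sharp)\subset\kappa'(z_0)^{-T}\spec(g^\sharp)$, and equality holds by symmetry. Lemma \ref{lem:blowup} gives the invariance.

If $\zeta_0\ne0$ and $(z_0,\zeta_0)\notin\WF(g)$, then $(z_0,\zeta_0)\notin\Wc_{\R^n}(g)$, by localization and Lemmas \ref{lem:rules}(b) and \ref{lem:blowup}. For the converse, let $\psi\in\Dc(\R^n)$, $h=L\lambda^{-2}\log\lambda$ and $\psi_m=\sum_{k<m}(-h\Delta/2)^k\psi/k!$. Since $|1-e^{-x}\sum_{k<m}x^k/k!|\le x^m$ for $x\ge0$, we have $e^{h\Delta/2}\psi_m-\psi=O(h^m)$ with all derivatives. Therefore, for bounded $\zeta$,
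\begin{equation}\label{eq:inv}
\widehat{\psi g}(\lambda\zeta)=(2\pi h)^{-n/2}\int\psi_m(z)e^{-i\lambda\zeta\cdot z}\,T_{\lambda,L}\,g(z,\zeta)\d z+O(\lambda^Mh^m).
\end{equation}
If $(z_0,\zeta_0)\notin\Wc_{\R^n}(g)$, take $\psi$ supported close to $z_0$, and take $L$ and $m$ large. Then \eqref{eq:inv} shows that $\widehat{\psi g}$ decays rapidly in a fixed conic neighborhood of $\zeta_0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:product}, \ref{thm:layer} and \ref{thm:lagr}}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The statements are local, so we work in $\R^n$ with $g$ compactly supported. By Lemma \ref{lem:blowup} and Proposition \ref{prop:basic}, we must find $\spec((\chi_Ag)^\sharp)$ for every blow-up.

We first reduce to band-limited sequences. Fix $z_0$, and let $\Gamma_1$ and $\Gamma_2$ be the fibers over $z_0$ of $\WF(g)\cup\boldsymbol0$ and $\WF(\chi_A)\cup\boldsymbol0$. By \eqref{eq:nc} they have closed conic neighborhoods $\Gamma_1'$ and $\Gamma_2'$ such that, for some $C_0\ge1$,
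\begin{equation}\label{eq:cone}
|\xi|+|\eta|\le C_0|\xi+\eta|\qquad(\xi\in\Gamma_1',\ \eta\in\Gamma_2').
\end{equation}
Choose a cutoff $0\le\psi\le1$, equal to one near $z_0$, such that $\widehat{\psi g}$ decays rapidly outside $\Gamma_1'$ and $\widehat{\psi\chi_A}$ decays rapidly outside $\Gamma_2'$. Then \eqref{eq:cone} holds for the fibers over all points near $z_0$. Since $z_0$ is arbitrary, it follows that
\begin{equation}\label{eq:closed}
\Wc_Z(g)+S\ \text{ is closed whenever $S\subset\WF(\chi_A)\cup\boldsymbol0$ is closed.}
\end{equation}

Replace $g$ by $\psi g$ and put $u=\psi\chi_A$, so that $\widehat{ug}=(2\pi)^{-n}\hat u*\hat g$. Consider a blow-up at $z_0$ and fix $R>0$. Let $\hat v$ be the restriction of $\widehat{g^\sharp}$ to $|\xi|\le2C_0R$, so that $v$ is band-limited. If $|\xi+\eta|\le R\lambda$ and $|\xi|>2C_0R\lambda$, then $|\eta|$ is comparable to $|\xi|$, and $\hat u(\eta)\hat g(\xi)=O(|\xi|^{-\infty})$ by \eqref{eq:cone}. So the Fourier transform of $(ug)^\sharp-u^\sharp v$ is negligible on $|\zeta|<R$. By Lemma \ref{lem:rules}(a)--(c),
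\begin{equation}\label{eq:red1}
\spec((\chi_Ag)^\sharp)=\spec(\chi_A^\sharp v)\quad\text{in }|\zeta|<R .
\end{equation}
By Lemma \ref{lem:rules}(b), the sets $\spec(v)$ and $\spec(g^\sharp)$ lie in $\Gamma_1'$ and agree in $|\xi|<2C_0R$. Hence, by \eqref{eq:cone},
\begin{equation}\label{eq:red2}
\spec(v)+S=\spec(g^\sharp)+S\quad\text{in }|\zeta|<R,\quad\text{for every }S\subset\Gamma_2 .
\end{equation}

(a) Suppose that $\lambda\dist(z_j,\bd(A))/\ell\to\infty$. Then, on log-balls, $(\chi_Ag)^\sharp$ equals $g^\sharp$ if $z_j\in A$ and vanishes otherwise. Its spectrum therefore lies in the fiber of $\Wc_A(g)$.

If the limit is finite, Lemma \ref{lem:rules}(d) lets us move the centers to $\bd(A)$. We have $\spec(\chi_A^\sharp)\subset\Gamma_2$ by Lemma \ref{lem:blowup} and Proposition \ref{prop:basic}. So Lemma \ref{lem:rules}(e), \eqref{eq:red1} and \eqref{eq:red2}, with $R\to\infty$, give $\spec((\chi_Ag)^\sharp)\subset\spec(g^\sharp)+\Gamma_2$. Now take closures, using \eqref{eq:closed} and $\Wc_{\bd(A)}(g)\subset\Wc_A(g)$.

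(b) Here $\WF(\chi_A)=\bigcup_IN^*F_I\smo$. For $i\le k$, let $s_i=\lim\lambda(z_j)_i/\ell$. If some $s_i$ is $-\infty$, then $(\chi_Ag)^\sharp$ vanishes on log-balls and has empty spectrum. Otherwise let $I=\{i:s_i\text{ is finite}\}$. By Lemma \ref{lem:rules}(d), we may set $(z_j)_i=0$ for $i\in I$ without changing any spectrum. The centers then lie in $F_I$, and $\chi_A^\sharp=H_I$ on log-balls. Lemma \ref{lem:corner}(b), \eqref{eq:red1} and \eqref{eq:red2} give
\begin{equation}\label{eq:key}
\spec((\chi_Ag)^\sharp)=\spec(g^\sharp)+\R^I .
\end{equation}
With \eqref{eq:closed}, this proves the inclusion $\subset$ in \eqref{eq:product}.

Conversely, take any blow-up with centers in a face $F_J$. Then all $s_i\ge0$ and $I\supset J$. So \eqref{eq:key} gives $\spec(g^\sharp)+\R^J\subset\spec((\chi_Ag)^\sharp)$. Taking closures proves the inclusion $\supset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
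By reflection in $r$, assume $\sigma=1$. Write $t=(t',t_n)$, $z_j=(y_j,r_j)$, $z_0=(y_0,r_0)$ and $Z=Y\times\R$. Once $g$ has been multiplied by a cutoff, $\hat g$ decays rapidly in $\{|\eta|\ge|\alpha|\}$. Then $\widehat{g^\sharp}$ has negligible $L^1$ norm on $\Omega=\{|\eta|\ge\max(|\alpha|,1)\}$.

Assume (i), and cut off $g$ near $z_0$. The set $\Wc_Z(g)$ is closed, conic and contained in $\{|\eta|\le|\alpha|\}$. So (i) also holds at all nearby points, and every blow-up with centers in $Z$ near $z_0$ has spectrum in $\{\alpha\le0\}$. Let $V_L=\widehat{\gamma_Lg^\sharp}$. We claim that
\[
\ord\int|V_L(\eta,1)|\d\eta\le M-L/2 .
\]
For $|\eta|\le3$ this follows from \eqref{eq:PW}. For $|\eta|\ge3$ it follows from \eqref{eq:conv}, because $(\eta,1)$ has distance at least $|\eta|/3$ from the complement of $\Omega$. Fourier inversion in $\eta$ gives
\[
(2\pi)^{1-n}\int V_L(\eta,1)e^{i\eta\cdot t'}\d\eta=\lambda\,\gamma_L(t')\,T_{\lambda,L}[g(y_j+t'/\lambda,\cdot)](r_j,1),
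\]
where the transform on the right is one-dimensional. For $|t'|\le\ell$ we have $\lambda\gamma_L(t')\ge\lambda^{1/2}$. Since the blow-up was arbitrary, $T_{\lambda,L}[g(y,\cdot)](r,1)=O(\lambda^{M-L/2})$, uniformly for $(y,r)$ near $z_0$ with $\dist(y,Y)\le\lambda^{-1}\log\lambda$. Formula \eqref{eq:inv}, applied to the bounded family $g(y,\cdot)$ in $\Ec'(\R)$, gives (ii).

Assume (ii). Replace $g$ by $\psi_1(y)\psi(r)g$, where $\psi_1$ has small support and equals one near $y_0$. Take any blow-up with centers in $Z$. Let $\hat u$ be the restriction of $\widehat{g^\sharp}$ to $\{1/2\le\alpha\le2\}$, so that
\[
u(t)=\frac1{2\pi}\int_{\lambda/2}^{2\lambda}e^{i\tau(r_j+t_n/\lambda)}\int g(y_j+t'/\lambda,r)e^{-i\tau r}\d r\d\tau .
\]
By \eqref{eq:layer}, $u$ is uniformly negligible on $|t'|\le\ell/3$. Let $\hat v$ be the restriction of $\hat u$ to $|\eta|\le2$. Then $v$ is band-limited and $\sup|u-v|$ is negligible.

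Let $t=O(\ell)$. The entire function $s\mapsto v(st',t_n)$ has a supremum of order less than $\infty$ on $|s|\le2$, and it is negligible on a fixed real interval around $0$. By the two-constants theorem in the slit disk, it is negligible at $s=1$. So $\spec(v)=\emptyset$ by Lemma \ref{lem:rules}(c). By Lemma \ref{lem:rules}(b), $\spec(g^\sharp)$ is then disjoint from $\{1/2<\alpha<2\}$. Lemma \ref{lem:blowup} and conicity give (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lagr}]
It suffices to treat $Z=\{z_0\}$. By Proposition \ref{prop:basic}, we may change coordinates, and we may subtract a distribution that is microlocally smooth at $(z_0,\zeta_0)$. By the normal form for Lagrangian distributions \cite[Theorem 21.2.16 and Propositions 25.1.3, 25.1.5]{Hor}, we may thus assume that $z_0=0$, $\zeta_0=(0,\dots,0,1)$, $g\in\Ec'(\R^n)$, and
\[
\hat g(\eta)=q(\eta)e^{-i\Phi(\eta)}\quad\text{for large $\eta$ in a cone around }\zeta_0 .
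\]
Here $\Phi$ is real and homogeneous of degree one, with $\Phi'(\zeta_0)=0$ and hence $\Phi(\zeta_0)=0$. The classical symbol $q$ has order $m$, and we normalize its principal part by $q_0(\zeta_0)=1$. Write $\eta=s(\omega,1)$ and $\Phi(\eta)=sh(\omega)$, so that $h(0)=0$ and $h'(0)=0$.

Suppose that $(0,\zeta_0)\notin\Wc_{\{0\}}(g)$. For small $\delta$, every blow-up with centers $z_j=0$ then has spectrum disjoint from $B=\{|\eta-\zeta_0|<\delta\}$. Put $\vartheta=1/20$. We take $\delta$ so small that $\Re q_0\ge1/2$ and $|\arg q_0|\le\pi\vartheta/2$ on $B$. If $h''(0)$ is invertible, we also require that the critical points of $h$ other than $0$ correspond to rays that miss $\overline B$. Let $\beta\in\Dc(B)$ satisfy $0\le\beta\le1$, with $\beta=1$ for $|\eta-\zeta_0|\le\delta/2$. Define
\[
J(\tau,\mu)=\int\beta(\eta)\,\tau^{-m}q(\tau\eta)\,e^{-i\tau\Phi(\eta)-\mu|\eta-\zeta_0|^2/2}\d\eta .
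\]
We claim that there is an $M_1$ such that, for every $L\geq 1$ and all large $\tau$,
\begin{equation}\label{eq:J}
|J(\tau,\mu)|\le C_L\,\tau^{M_1}e^{-\delta^2\mu/8}\qquad\text{if }\log\tau\le\mu\le L\log\tau .
\end{equation}
Indeed, $\int\hat g(\tau\eta)e^{-\mu|\eta-\zeta_0|^2/2}\d\eta$ is a constant times $\tau^{-n}\mu^{-n/2}\langle g(t/\tau),e^{-i\zeta_0\cdot t-|t|^2/(2\mu)}\rangle$. Along any sequence $(\tau_j,\mu_j)$ in the stated range with $\tau_j\to\infty$, Lemma \ref{lem:PW} bounds the order of this pairing by $M-\frac12\delta^2\lim(\mu/\log\tau)$. The part of the integral that carries the factor $1-\beta$ is $O(\tau^Me^{-\delta^2\mu/8})$. So \eqref{eq:J} holds with $M_1=M+|m|+1$.

\emph{Case 1: $h''(0)$ is invertible, or $n=1$.} Take $\mu=L\log\tau$. Each derivative of the amplitude of $J$ is bounded by a power of $\mu$. Apply stationary phase in $\omega$ \cite[Theorem 7.7.5]{Hor} and then integrate in $s$. The critical value is zero, so for some constants $c\ne0$ and $k$,
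\[
J=c\,\tau^{-(n-1)/2}\mu^{-1/2}(1+o(1))+O(\tau^{-(n+1)/2}\mu^k).
\]
This contradicts \eqref{eq:J} when $L$ is large.

\emph{Case 2: $h''(0)$ is singular.} Since $\omega$ has at most two components, after a rotation we have
\begin{equation}\label{eq:h}
|h(\omega)|\le C(\omega_1^2+|\omega|^3).
\end{equation}
Let $\eps\to0$ and $\mu=L\log(1/\eps)$, where $L\ge2$ is fixed and $L\delta^2/8\ge2M_1+2$. By \eqref{eq:J}, with $L/\vartheta$ in place of $L$, we have $|J(\tau,\mu)|\le C\eps^2$ for $\eps^{-\vartheta}\le\tau\le\eps^{-2}$. Put
\[
\mathrm d\nu=\beta q_0\,e^{-\mu|\eta-\zeta_0|^2/2}\d\eta,\qquad J_0(\tau)=\int e^{-i\tau\Phi}\d\nu .
\]
Then $J_0$ is bounded and $J_0-J=O(1/\tau)$. So $|J_0(\tau)|\le C/\tau$ on the same interval. For $\Re w>0$, define the holomorphic functions
\[
F(w)=\int\frac{\mathrm d\nu}{w+i\Phi}=\int_0^\infty e^{-\tau w}J_0(\tau)\d\tau,\qquad G(w)=\int\frac{\mathrm d\nu}{w-i\Phi}.
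\]
Splitting the $\tau$ integral at $\eps^{-\vartheta}$ and $\eps^{-2}$ gives $|F(w)|\le C\eps^{-\vartheta}$ for $\Re w\ge\eps$. Moreover,
\begin{equation}\label{eq:poisson}
G(w)+F(\bar w)=\int\frac{2\Re w}{|w-i\Phi|^2}\d\nu,
\end{equation}
and the right side lies in the sector $|\arg|\le\pi\vartheta/2$. So, for a large constant $C'$, the function $G_1=G+C'\eps^{-\vartheta}$ maps $\{\Re w>\eps\}$ into the interior of this sector. Then $G_1^{1/\vartheta}$ maps $\{\Re w>\eps\}$ into the right half plane, and the Schwarz--Pick lemma gives
\[
|G_1(2\eps)|\le\eps^{-\vartheta}|G_1(1+\eps)|\le C\eps^{-2\vartheta}.
\]
Thus \eqref{eq:poisson} is $O(\eps^{-1/10})$ at $w=2\eps$.

On the other hand, the measure $\Re\nu$ is nonnegative. Consider the set where $|s-1|\le\mu^{-1/2}$, $|\omega_1|\le\eps^{1/2}$ and $|\omega|\le\eps^{1/3}$. It has volume at least $c\,\eps^{5/6}\mu^{-1/2}$. On it, $|\Phi|\le C\eps$ by \eqref{eq:h}, and the density of $\Re\nu$ is bounded below. So the real part of \eqref{eq:poisson} at $w=2\eps$ is at least $c\,\eps^{-1/6}\mu^{-1/2}$. This is a contradiction for small $\eps$.
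\end{proof}

\subsection{Proofs of Theorems \ref{thm:PAT}, \ref{thm:sonar} and \ref{thm:rough}}

\begin{proof}[Proof of Theorem \ref{thm:PAT}]
The operator $\Mc$ is an elliptic FIO. Its canonical relation sends $(x,\alpha\n(\phi,x))$ to
\[
\big(\phi,\ |x-\theta(\phi)|;\ \alpha\,\theta'(\phi)\cdot\n(\phi,x),\ \alpha\big),
\]
and it is locally a canonical graph \cite[Appendix]{FQ15}. Each $\rho=(x,\xi)\in T^*D\smo$ has two images $\cc_1(\rho)$ and $\cc_2(\rho)$, one for each point where the line $x+\R\xi$ meets the unit circle. Each image determines $\rho$.

Let $g=\Mc f$. Then $\WF(g)\subset\{|\eta|<|\alpha|\}$ and $\WF(\chi_A)\subset\{\alpha=0\}$, so \eqref{eq:nc} holds. By Theorem \ref{thm:layer}, a triple $(\phi_0,r_0,\sigma)$ is active exactly when $\Wc_{\bd(A)}(g)$ contains a covector over $(\phi_0,r_0)$ with $\sigma\alpha>0$. The last assertion of the theorem now follows from Theorems \ref{thm:FIO} and \ref{thm:lagr}.

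Let $\rho\notin\WF(f)$ and write $\cc_i(\rho)=(\phi,r;\eta,\alpha)$. This covector is not in $\WF(g)$, and hence not in $\Wc_A(g)$. By \eqref{eq:product} with $k=1$ and the ellipticity of $P$, it lies in $\WF(P\chi_Ag)$ if and only if $\phi\in\{a,b\}$ and $(\phi,r,\operatorname{sgn}\alpha)$ is active. So $\rho\in\At_{\{a,b\}}(f)$ exactly when at least one of its two images lies in $\WF(P\chi_Ag)$.

If neither image does, then $\rho\notin\WF(\Lc f)$, and if exactly one does, then $\rho\in\WF(\Lc f)$, by Theorem \ref{thm:FIO}. If both do, then $x$ lies on the chord from $\theta(a)$ to $\theta(b)$. This chord meets a circle centered at one of its endpoints at most once. So $\rho$ is a limit of covectors on the same active circle that lie outside $\WF(f)$ and have exactly one image in $\WF(P\chi_Ag)$. Since $\WF(\Lc f)$ is closed, it contains $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sonar}]
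Let $g=\Ms f$. As before, \eqref{eq:nc} holds. For every compact $K$, Theorem \ref{thm:FIO} and the formula for $\cc$ give
\begin{equation}\label{eq:transfer}
\begin{gathered}
\WF(g)=\cc(\WF(f)\cap\{\xi_3\ne0\}),\qquad\WF(\Lc f)=\cc^{-1}(\WF(\chi_Ag)),\\
\cc^{-1}\big(\cc(\rho)+(\Pi\times\{0\})\big)=\Lambda(\rho,\Pi).
\end{gathered}
\end{equation}
Near an interior point of an edge, $K$ is diffeomorphic to a half plane. Near a vertex with angle less than $\pi$, it is diffeomorphic to a quadrant. We apply \eqref{eq:product} at these points and at interior points of $K$. Zero covectors in $\Wc_{F_I}(g)$ contribute only covectors with $\alpha=0$, which are not in the range of $\cc$. This proves \eqref{eq:sonar2}, and it proves \eqref{eq:sonar1} except over vertices with angle greater than $\pi$.

Near such a vertex, $\chi_K=1-\chi_{K'}$ almost everywhere, where $K'$ has the same two edges and an angle less than $\pi$. Let $A'=K'\times(0,\infty)$. Outside $\WF(g)$, the distributions $\chi_Ag$ and $\chi_{A'}g$ locally have the same wavefront set. Formula \eqref{eq:product} for $A'$ completes the proof of \eqref{eq:sonar1}.

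Under the last hypothesis, Theorems \ref{thm:FIO} and \ref{thm:lagr} show that each $\rho\in\WF(f)\cap\Vc_{\bd(K)}$ is anchored to every closed set containing $y(\rho)$. Singularities seen from the interior of $K$ are anchored to $K$ by Proposition \ref{prop:basic}. Finally, $\WF(\chi_K)$ consists of the normals to the edges and of all nonzero covectors at the vertices. The two identities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $g=\Ms f$. Part (a) follows from Theorem \ref{thm:product}(a) and \eqref{eq:transfer}. In the other parts we cut off $g$ near the base point $z_0$ of $\cc(\rho)$ and take $A=K\times\R$.

(b) Take a blow-up with centers in $\bd(A)$ at a point $z$ near $z_0$. Let $\e$ be the inner unit normal of $A$ at $z$, and let $v$ be as in \eqref{eq:red1}. The boundary is $C^1$, so on log-balls $\chi_A^\sharp$ vanishes for $t\cdot\e<-\ell$ and equals one for $t\cdot\e>\ell$. By Lemmas \ref{lem:rules}(c) and \ref{lem:melon}, the spectra of $\chi_A^\sharp v$ and $(1-\chi_A^\sharp)v$ are unions of lines parallel to $\e$. Lemma \ref{lem:corner}(a) and \eqref{eq:red1}, with $R\to\infty$, give $\spec(g^\sharp)+\R\e\subset\spec((\chi_Ag)^\sharp)$. Now take closures, using Lemma \ref{lem:blowup} and the continuity of the normal, and apply \eqref{eq:transfer}.

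(c) The ``only if'' part follows from (a). The ``if'' part follows from the statement on components, because $f$ has compact support in $X$. To prove that statement, we may assume by homogeneity and reflection in $r$ that $\cc(\rho)=(z_0;\eta_0,1)\in\Wc_{\bd(A)}(g)$. We must show that the component of $\eta_0$ in
\[
S=\{\eta : |\eta|<1,\ (z_0;\eta,1)\in\WF(g)\cup\WF(\chi_Ag)\}
\]
is not compact. Suppose that it is.

\emph{Step 1: a spectral gap.} In a locally compact Hausdorff space, a compact component is contained in a compact open set. So there is a compact, relatively open set $S'\subset S$ containing $\eta_0$. Put $d(\eta)=\dist(\eta,S')$. Choose $\delta>0$ such that $\{d\le3\delta\}$ lies in the open unit disk and meets $S$ only in $S'$. For small $\delta'>0$, and after a further cutoff near $z_0$, both $\hat g$ and $\widehat{\chi_Ag}$ decay rapidly in the cone generated by
\[
\Gamma=\{(\eta,\alpha):\delta\le d(\eta)\le3\delta,\ |\alpha-1|\le\delta'\}.
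\]
By Lemma \ref{lem:blowup}, there is a blow-up with centers in $\bd(A)$ such that $\spec(g^\sharp)$ meets
\[
O=\{(\eta,\alpha):d(\eta)<\delta,\ |\alpha-1|<\delta'\}.
\]
Let $\hat w$ be the restriction of $\widehat{g^\sharp}$ to $\{|\alpha-1|\le\delta'\}$. Then $\ord\norm w_{L^2}\le M'$ for some finite $M'$, because $\hat g$ decays rapidly for $|\eta|\ge|\alpha|$. Put $w_1=\chi_A^\sharp w$ and $w_2=w-w_1$. The function $\chi_A^\sharp$ depends only on $t'=(t_1,t_2)$, so multiplication by it commutes with the restriction in $\alpha$. Hence $\sup_\Gamma|\hat w_i|$ is negligible for $i=1,2$.

Let $\hat u_i$ be the restriction of $\hat w_i$ to $\{d(\eta)\le2\delta\}$. We will show that $u_1$ and $u_2$ are negligible on log-balls. The Fourier transform of $g^\sharp-u_1-u_2$ vanishes on $O$. So Lemma \ref{lem:rules} will give $\spec(g^\sharp)\cap O=\emptyset$, a contradiction.

\emph{Step 2: $u_i$ is exponentially small where $w_i$ vanishes.} We use Ehrenpreis cutoffs. Fix a smooth probability density supported in the unit disk, and rescale it to the disk of radius $\delta/m$. Let $b_m$ be the convolution of $m$ copies of it with the characteristic function of $\{d\le2\delta\}$. Then $0\le b_m\le1$, $b_m=1$ on $\{d\le\delta\}$, and $b_m=0$ on $\{d>3\delta\}$. Also
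\[
|\check b_m(t')|\le C_1(C_1m/|t'|)^m,
\]
with $C_1$ independent of $m$. By Step 1, $u_i$ differs from the convolution $\check b_m*w_i$, taken in $t'$, by a function that is negligible uniformly in $t$ and $m$. Since $w_i$ has bounded frequencies in $t_3$, we have $\sup_{t_3}\norm{w_i(\cdot,t_3)}_{L^2}\le C\norm w_{L^2}$.

Suppose that $w_i$ vanishes over the disk of radius $s\ell$ around $t'$, with $s>0$ fixed. Take $m=\lfloor s\ell/(eC_1)\rfloor$ and use the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{eq:hole}
\ord u_i(t)\le M'-c_1s,\qquad c_1=1/(eC_1).
\end{equation}

\emph{Step 3: Beurling's argument.} Fix $i$. By the corkscrew condition, for each $k\in\mathbb N$ the function $w_i$ vanishes over a disk of radius $c_02^k\ell$ with center $2^k\ell\,\e_{k,j}$, where $|\e_{k,j}|\le1$. Let $\e\in\R^2$ be a cluster point, as $k\to\infty$, of the limits $\lim_j\e_{k,j}$. Let $t=O(\ell)$ be any sequence of points, and put
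\[
h(\tau)=u_i(t'+\ell\tau\e,\ t_3).
\]
This function is entire, and $|h(\tau)|\le C\norm w_{L^2}e^{\ell|\Im\tau|}$. Let $I_k=[2^k,(1+c_0/8)2^k]$. For infinitely many $k$, all points $t'+\ell\tau\e$ with $\tau\in I_k$ lie within $c_02^{k-1}\ell$ of the center of the $k$th disk. For these $k$, \eqref{eq:hole} gives
\[
\ord\sup_{I_k}|h|\le M'-c_0c_12^{k-1}.
\]
The intervals $I_k$ are disjoint. Seen from any $\tau$ with $|\tau|=1$ and $|\Im\tau|\ge1/2$, the interval $I_k$ has harmonic measure at least $c_22^{-k}$ in the half plane containing $\tau$. Apply the Poisson inequality for $\log|h|$ in that half plane, using $N$ of the good intervals. Uniformly for such $\tau$,
\[
\ord h(\tau)\le M'+1-Nc_0c_1c_2/2 .
\]
Since $N$ is arbitrary, $h$ is negligible on these two arcs of the unit circle. On the rest of the circle it has order at most $M'+1$. By the sub-mean value property of $\log|h|$, the value $u_i(t)=h(0)$ is negligible. This completes the proof.
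\end{proof}

\end{document}
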